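\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\td}{\tilde d}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Strong-Query Complexity of $k$-Center\\ under Semi-Random Distance Corruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center clustering in the weak--strong oracle model of Bateni, Dharangutte, Jayaram and Wang. Every pairwise distance is available for free, but each pair is corrupted independently with probability $\delta<1/2$, and an adversary who sees the corrupted pairs chooses their values. Exact distances must be bought with strong queries. The question is how many strong queries a good clustering of $n$ points requires. The answer was believed to be $k\cdot\mathrm{polylog}(n)$, and the best lower bound was $\Omega(k\log n)$.

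We show that the answer is polynomial in $n$. Our first result is a polynomial-time algorithm that computes an $\alpha$-approximation with $\tilde O\big(k\,(n/k)^{O(\delta/\alpha)}\big)$ strong queries, for every $\alpha$ above an absolute constant.

Our second result is a lower bound of $\tilde\Omega\big(k\,(n/k)^{\Omega(\delta/\alpha)}\big)$ for every algorithm and every $k\ge 3\alpha+1$. It holds even if only the centers must be output. Together the two results determine the exponent up to an absolute constant factor. With $k\cdot\mathrm{polylog}(n)$ queries, the best possible ratio is $\Theta(\log n/\log\log n)$ when $\log n\le k\le\sqrt n$. In particular, the previously stated constant-factor guarantees for $k$-center do not hold against this adversary.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the $k$-center problem we are given $n$ points in a metric space, and we must choose $k$ of them so that every point is close to a chosen one. If all distances are known, a greedy algorithm gives a $2$-approximation \cite{gonzalez,hs}. In many applications, however, an accurate distance is the output of a large model and is costly to obtain, while a small model supplies distances that are cheap but sometimes wrong.

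Bateni, Dharangutte, Jayaram and Wang \cite{bdjw} formalized this setting as the \emph{weak--strong oracle model}. The weak oracle reports all distances for free, but each pair is corrupted independently with probability $\delta$. The corrupted values are chosen by an adversary who knows the metric and the set of corrupted pairs. The strong oracle reveals exact distances among the points on which it is queried, and the goal is to query it rarely. For $k$-center, \cite{bdjw} state a $(14+\epsilon)$-approximation with $O(k\log^2 n\log\log n)$ strong queries. Friggstad, Jamshidian and Vakilian \cite{fjv1} state a $(6+\epsilon)$-approximation with $O(k\log n\log\log n)$ queries against the same adversary. The best lower bound is $\Omega(k\log n)$, for algorithms that succeed with high probability \cite{fjv2}. Thus only a factor of $\log\log n$ appeared to remain open.

Both algorithms estimate the distance from a point $x$ to a cluster by the median weak distance from $x$ to $O(\log n)$ \emph{witnesses} in that cluster. This works if the witnesses are chosen independently of the corrupted pairs. But in both algorithms the witnesses are taken from the points that earlier weak tests left uncovered. For a point near the threshold of such a test, the adversary can decide the outcome. It can therefore arrange that the survivors are mostly points whose pair with $x$ is corrupted. We ask whether a better choice of witnesses, or some entirely different method, can overcome this bias, and what the true query complexity of $k$-center is.

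\subsection{Our contributions}

We determine the strong-query complexity of $\alpha$-approximate $k$-center up to a constant factor in the exponent. The bias described above turns out to be an obstacle for all algorithms.

\begin{enumerate}
\item In Section~\ref{sec:alg}, we give an algorithm whose witnesses are independent of the corrupted pairs. For a parameter $L$, it has approximation ratio $9+36\delta(L+1)$ and makes $\tilde O(k(n/k)^{1/L})$ strong queries.

\item In Section~\ref{sec:lb}, we prove that for every integer $\alpha\ge1$ and every $k\ge3\alpha+1$, an $\alpha$-approximation requires at least
\[
\frac{\delta^2}{700\,\alpha}\cdot k\,(n/k)^{\delta/(14\alpha)}-k
\]
strong queries. The algorithm may be randomized, may have unbounded running time, and needs to succeed only with probability $1/2$. The hard instances have aspect ratio $O(\alpha)$.

\item The two bounds give query complexity $k(n/k)^{\Theta(\delta/\alpha)}$ up to logarithmic factors. They also show that the best ratio attainable with $k\cdot\mathrm{polylog}(n)$ queries is $\Theta(\log n/\log\log n)$ for $\log n\le k\le\sqrt n$ (Corollary~\ref{cor:tight}).

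\item Taking $\alpha=15$ and $k=46$, the lower bound is $n^{\Omega(1)}$, whereas the $k$-center theorems of \cite{bdjw,fjv1} promise $\mathrm{polylog}(n)$ queries. Hence those theorems are false in the model in which they are stated.
\end{enumerate}

Our lower bound uses the adversary's knowledge of the corrupted set in an essential way. It says nothing about an adversary who must fix its values before that set is drawn. It also does not concern the results of those papers on $k$-median, $k$-means or spanning trees. We have not optimized the constants in the two exponents, and they do not match.

\subsection{Related Work}

Bateni et al.\ \cite{bdjw} introduced the model, used median distances to witness sets, and proved an $\Omega(k)$ lower bound. Pradhan, Bhattacharya and Jaiswal \cite{pbj} studied the variant in which a strong query reveals a single distance. Such a query can be simulated by two point queries, so our lower bound covers that variant too when the adversary sees the corrupted set. Friggstad et al.\ \cite{fjv1} proved an $\Omega(k\log(n/k))$ lower bound for a restricted class of algorithms. Their later paper \cite{fjv2} proves the general $\Omega(k\log n)$ bound by hiding outliers in clusters of logarithmic size. Our instances also hide outliers, but among polynomially many candidates.

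The paper \cite{fjv2} also gives a constant-factor approximation for minimum sum of radii with $\tilde O(k)$ queries. It explicitly deals with the dependence of later witnesses on earlier weak answers, through a repair step designed for that objective. Its guarantee implies an $O(k)$-approximation for $k$-center. So a condition of the form $k=\Omega(\alpha)$ is necessary in our lower bound. Anand et al.\ \cite{agjlv} study spanning trees under semi-random corruptions without strong queries.

Semi-random models go back to Blum and Spencer \cite{bs} and Feige and Kilian \cite{fk}. Moitra, Perry and Wein \cite{mpw} showed that an adversary who acts after the random choices can shift an information-theoretic threshold. Steinhardt \cite{steinhardt} hid a planted clique among decoys that are statistically indistinguishable from it. We use decoys for the same purpose, although our layered construction is different.

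\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a metric space on $n$ points, and let $k<n$. We write $\OPT=\min_{C\subseteq X,\,|C|\le k}\max_{y\in X}d(y,C)$. An $\alpha$-approximate solution consists of at most $k$ centers, together with an assignment of every point to a center within distance $\alpha\cdot\OPT$. The corruption rate $\delta\in(0,1/2)$ is a known constant. The notation $O(\cdot)$ may hide factors depending on $\delta$, except in exponents, and $\tilde O(\cdot)$ and $\tilde\Omega(\cdot)$ also hide powers of $\log n$.

\begin{definition}[Weak--strong oracle model \cite{bdjw,fjv1,fjv2}]\label{def:model}
The metric $d$ is fixed first. A set $\B$ of \emph{corrupted} pairs is then drawn by including each unordered pair independently with probability $\delta$. An adversary who knows $d$ and $\B$ chooses values $\td(u,v)$. These must equal $d(u,v)$ for pairs outside $\B$, and are arbitrary for pairs in $\B$. In particular, the adversary may report the true value.

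The algorithm receives all of $\td$. It may adaptively make \emph{strong queries} on points, and it learns $d(u,v)$ once both $u$ and $v$ have been queried. Its guarantee must hold for every metric and every adversary, with probability taken over $\B$ and its own coins.
\end{definition}

As in \cite{bdjw,fjv1,fjv2}, our algorithm is given an upper bound $\Delta\le n^{O(1)}$ on the ratio between the largest and smallest distance of distinct points. We use the following standard tail bounds.

\begin{fact}[Chernoff--Hoeffding]\label{fact:tail}
Let $S$ be a sum of $m$ independent $0/1$ random variables.
\begin{enumerate}
\item If $\mathbb E S\ge 2a$, then $\Pr[S<a]\le e^{-a/4}$.
\item If $\mathbb E S\le a$, then $\Pr[S>2a]\le e^{-a/3}$.
\item For $\gamma>0$, we have $\Pr[S>\mathbb E S+\gamma m]\le e^{-2\gamma^2m}$.
\end{enumerate}
\end{fact}

\section{$k$-Center with Unbiased Witnesses}\label{sec:alg}

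In this section we prove the upper bound.

\begin{theorem}\label{thm:alg}
For every integer $L$ with $1\le L\le\lceil\log_2 n\rceil$, there is a polynomial-time algorithm that makes $O\big(Lk(n/k)^{1/L}\log n\log\log n\big)$ strong queries and, with probability $1-O(n^{-2}\log n)$, outputs a $\big(9+36\delta(L+1)\big)$-approximate solution.
\end{theorem}

The algorithm has $L$ levels. Each level draws a random sample of $X$, at a higher rate than the level before, and looks for dense balls among the sampled points that are still far from all centers. The main idea is to define ``far'' using true distances only. Weak answers serve only to skip sampled points that are certainly near. All other sampled points are queried, including the borderline ones, so the adversary has no influence on the witnesses.

The borderline points must be few enough to query. We ensure this by raising the threshold slightly at each level, so that the borderline points of one level were already far at the previous level. Each level therefore adds $O(\delta)$ to the approximation ratio.

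Fix a guess $R>0$ for $\OPT$ and an order on $X$. Set
\[
\delta'=\min\Big\{2\delta,\ \frac14+\frac\delta2\Big\},\qquad
h=\Big\lceil\frac{2\ln n}{(\delta'-\delta)^2}\Big\rceil,\qquad
\eta=16\delta R,\qquad G=(n/k)^{1/L}.
\]
Then $\delta<\delta'<1/2$ and $\delta'-\delta\le1/6$, so $h\ge72\ln n$. For $0\le j\le L$, define the sampling rate $p_j=G^{j-L}$ and the threshold $t_j=6R+2\eta j$. Note that $p_0=k/n$ and $p_L=1$.

Each center $c$ opened in one of the levels has a set $W_c$ of $h$ queried witnesses within distance $2R$ of $c$. Define
\[
f_c(y)=\frac1h\sum_{v\in W_c}d(y,v),\qquad\text{so that}\qquad |f_c(y)-d(y,c)|\le2R .
\]
If $y$ has been queried, then $f_c(y)$ is known exactly. For $y\in W_c$ we put $\hat f_c(y)=f_c(y)$. For $y\notin W_c$ we define $\hat f_c(y)$ by refining the median estimate of \cite{bdjw}. Let $\mu$ be the $\lceil h/2\rceil$-th smallest of the values $\td(y,v)$, $v\in W_c$. Move each of these $h$ values to the nearest point of $[\mu-4R,\mu+4R]$, and let $\hat f_c(y)$ be their average.

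\begin{lemma}\label{lem:est}
If $y\notin W_c$ and at most $\delta'h$ of the pairs $\{y,v\}$, $v\in W_c$, are corrupted, then $|\hat f_c(y)-f_c(y)|\le\eta$.
\end{lemma}

\begin{proof}
All true distances $d(y,v)$ lie in the interval $I=[d(y,c)-2R,\,d(y,c)+2R]$. More than half of the reported values are true, so $\mu\in I$. Hence $I\subseteq[\mu-4R,\mu+4R]$, and no uncorrupted value is moved. Each corrupted value ends up within $8R$ of the corresponding true distance. The error of the average is at most $8R\delta'\le\eta$.
\end{proof}

Let $F_j(y)$ be the minimum of $f_c(y)$ over the centers opened in levels $1,\dots,j$. Let $\hat F_j(y)$ be the minimum of $\hat f_c(y)$ over the same centers. A minimum over the empty set is $+\infty$.

\begin{mdframed}[frametitle={Algorithm 1: Testing a radius $R$},frametitlerule=true,nobreak=true]
\texttt{Input:} Weak distances $\td$, parameters $k$, $L$, $R$.
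\begin{enumerate}
\item For $j=1,\dots,L$:
\begin{enumerate}
\item Form $Z_j$ by including each point of $X$ independently with probability $p_j$.
\item Query every $y\in Z_j$ with $\hat F_{j-1}(y)>t_j-\eta$. Among these points, let $S_j$ consist of those with $F_{j-1}(y)>t_j$.
\item Scan $S_j$ in order. Open a center at $c\in S_j$ if $c$ is at distance more than $2R$ from all current centers and at least $h$ points of $S_j$ are within $2R$ of $c$. Let $W_c$ be the first $h$ such points.
\end{enumerate}
\item Query every $y$ with $\hat F_L(y)>t_L+\eta$, and scan these points in order. Assign $y$ to a center within distance $2R$, first opening a center at $y$ if there is none.
\item Assign every other point $y$ to a center $c$ that attains $\hat F_L(y)$.
\end{enumerate}
Stop and \texttt{fail} if a step is about to open center number $k+1$, or to query more than $4khG$ points.
\end{mdframed}

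We analyze the algorithm by comparing it with an \emph{ideal run}. The ideal run uses the same samples $Z_j$, but it has access to $d$ and sets
\[
S_j=\{y\in Z_j: F_{j-1}(y)>t_j\}
\]
directly. It executes only Step 1, has no query limit, and stops if it is about to open center number $k+1$. In the ideal run, define
\[
U_j=\{y\in X:F_j(y)>t_j\},\qquad\text{so that } U_0=X.
\]

Let $\E_R$ be the event that, for every witness set $W$ of the ideal run and every $y\notin W$, at most $\delta'h$ pairs between $y$ and $W$ are corrupted. The ideal run depends only on $d$, $R$ and the samples, so it is independent of $\B$. It has at most $k$ witness sets. By Fact~\ref{fact:tail}(3) and a union bound,
\[
\Pr[\E_R]\ge1-kn\cdot n^{-4}\ge1-n^{-2}.
\]

\begin{lemma}\label{lem:sound}
On $\E_R$, the following hold for every choice of the adversary.
\begin{enumerate}
\item Until it fails, Algorithm 1 computes the same sets $S_j$, centers and witness sets in Step 1 as the ideal run.
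\item The points selected for querying in level $j$ lie in $Z_j\cap U_{j-1}$. Those selected in Step 2 lie in $U_L$.
\item If Algorithm 1 does not fail, it assigns every point to a center within distance $(8+32\delta(L+1))R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the two runs agree through level $j-1$. By Lemma~\ref{lem:est}, $\hat F_{j-1}$ and $F_{j-1}$ are either both infinite or within $\eta$ of each other at every point. So every $y\in Z_j$ with $F_{j-1}(y)>t_j$ is selected, and $S_j$ is the same in both runs. Step 1(c) uses only true distances among queried points, so the runs agree through level $j$. This proves the first claim by induction.

A point selected in level $j$ has $F_{j-1}(y)>t_j-2\eta=t_{j-1}$. A point selected in Step 2 has $F_L(y)>t_L$. This proves the second claim.

Step 2 assigns points within distance $2R$. If Step 3 assigns $y$ to $c$, then $f_c(y)\le t_L+2\eta$. Therefore $d(y,c)\le t_L+2\eta+2R=(8+32\delta(L+1))R$.
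\end{proof}

\begin{lemma}\label{lem:complete}
Let $R\ge\OPT$. With probability at least $1-n^{-2}$, the ideal run satisfies $|U_j|\le2kh/p_j$ for $0\le j\le L$, and $|Z_j\cap U_{j-1}|\le4khG$ for $1\le j\le L$. If these bounds and $\E_R$ hold, then Algorithm 1 does not fail.
\end{lemma}

\begin{proof}
Partition $X$ into at most $k$ optimal clusters, each of diameter at most $2R$. In either run the centers are pairwise more than $2R$ apart. They lie in distinct optimal clusters, so there are never more than $k$ of them.

For $j=0$ we have $|U_0|=n=k/p_0$. Now let $j\ge1$, condition on $Z_1,\dots,Z_{j-1}$, and assume $|U_{j-1}|\le2kh/p_{j-1}$. The expected size of $Z_j\cap U_{j-1}$ is at most $2khG$. By Fact~\ref{fact:tail}(2), the size exceeds $4khG$ with probability at most $e^{-h/4}$.

Fix an optimal cluster $C^*$, and let $P=\{y\in C^*:F_{j-1}(y)>t_j\}$. This set is determined by the conditioning, and it contains $C^*\cap U_j$ because $F_j\le F_{j-1}$. If $|P|<2h/p_j$, then $|C^*\cap U_j|<2h/p_j$.

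Otherwise, by Fact~\ref{fact:tail}(1), the set $P\cap Z_j\subseteq S_j$ has at least $h$ points, except with probability $e^{-h/4}$. Take any $z\in P\cap Z_j$. At least $h$ points of $S_j$ are within $2R$ of $z$, so after the scan some center $c$ is within $2R$ of $z$. Every $y\in C^*$ then has $d(y,c)\le4R$, and hence $f_c(y)\le6R\le t_j$. So $C^*\cap U_j$ is empty in this case.

Summing over the clusters gives $|U_j|\le2kh/p_j$. The total failure probability is at most $L(k+1)e^{-h/4}\le L(k+1)n^{-18}\le n^{-2}$. Finally $|U_L|\le2kh$, so by Lemma~\ref{lem:sound}(2) the query limit is never exceeded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Query two distinct points, and let $D_0$ be their distance. Then $D_0/\Delta\le\OPT\le D_0\Delta$. Consider the guesses $R_i=(9/8)^iD_0/\Delta$, starting at $i=0$ and ending at the first guess that is at least $D_0\Delta$. There are $O(\log n)$ guesses.

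Draw the samples for all guesses in advance. With probability $1-O(n^{-2}\log n)$, the event $\E_R$ holds for every guess, and the bounds of Lemma~\ref{lem:complete} hold for every guess $R\ge\OPT$. Then no guess $R\ge\OPT$ fails. In particular, the last guess does not fail.

Binary search finds, with $O(\log\log n)$ tests, an index $i$ such that $R_i$ does not fail and either $i=0$ or $R_{i-1}$ fails. In both cases $R_i\le\frac98\OPT$. By Lemma~\ref{lem:sound}(3), the solution for $R_i$ has radius at most $(9+36\delta(L+1))\OPT$. Each test runs in polynomial time and makes at most $4(L+1)khG$ queries.
\end{proof}

The good events in this proof involve only the samples and $\B$. Hence the guarantee holds even if the adversary also sees the algorithm's coins.

\section{Query Complexity Lower Bounds}\label{sec:lb}

In this section, we show that the trade-off in Theorem~\ref{thm:alg} cannot be avoided.

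Intuitively, the hard instance places its points in layers at positions $1,\dots,\ell$ along a line, and places one outlier $x$ at position $2\ell$. Any good solution must open a center at $x$. The adversary pretends that $x$ is at position $0$. Layer $\ell$ cannot expose this lie, since it is equally far from $0$ and $2\ell$. The other layers can: their uncorrupted pairs with $x$ ``accuse'' $x$ of being far away.

The adversary buries these accusations among false ones. From layer $j+1$ it picks points whose pair with $x$ is corrupted, presents them as members of layer $j$, and makes each of them accuse an innocent candidate. If each layer is about $N$ times larger than the previous one, there are enough such points to give $N$ candidates the same number of accusers. A little noise in the true distances conceals a shift by one layer. The weak answers then say nothing about which candidate is the outlier, and a strong query helps to check only one candidate. This uses roughly $N^\ell$ points, and ratio $\alpha$ calls for $\ell=\Theta(\alpha/\delta)$.

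\begin{theorem}\label{thm:lb}
Let $\alpha\ge1$ be an integer and let $3\alpha+1\le k<n$. Suppose that, for every $n$-point metric and every adversary, an algorithm has probability at least $1/2$ of making at most $Q$ strong queries and outputting a set $C$ of at most $k$ centers with $\max_y d(y,C)\le\alpha\cdot\OPT$. Then
\[
Q\ \ge\ \frac{\delta^2}{700\,\alpha}\cdot k\,(n/k)^{\delta/(14\alpha)}-k .
\]
This holds even if the aspect ratio is promised to be at most $6\alpha+2$.
\end{theorem}

We construct a random metric and a randomized adversary. A guarantee for every fixed metric and adversary also holds on average over this distribution. Set
\[
w=\lceil4/\delta\rceil,\qquad \ell=3\alpha w,\qquad K=\lceil8/\delta^2\rceil .
\]
Since $\delta<1/2$, we have $\ell\le14\alpha/\delta$ and $K\le9/\delta^2$. Let $N\ge40$ be an integer to be chosen later, and put $g_j=(KN)^j$. We first describe a \emph{gadget} on a set of $m\ge2g_\ell$ points.

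\begin{definition}[Layout]
A \emph{layout} $\A$ consists of a set $O$ of $N$ \emph{candidates} and a partition of the $m$ points into the following parts:
\begin{itemize}
\item a group $A(o,j)$ of size $g_j$ for each $o\in O$ and $0\le j\le\ell-1$, where $A(o,0)=\{o\}$;
\item a set $A_\top$ containing all remaining points.
\end{itemize}
We write $Y_o=\bigcup_jA(o,j)$. A pair $\{o,y\}$ with $o\in O$, $y\in A(o,j)$ and $j\ge1$ is called \emph{accusing}.
\end{definition}

The groups contain at most $2Ng_{\ell-1}\le g_\ell$ points in total, so $|A_\top|\ge g_\ell$. A layout and a candidate $x\in O$ determine \emph{layers}
\begin{equation}\label{eq:layers}
T_j=A(x,j)\cup\bigcup_{o\ne x}A(o,j-1)\quad(1\le j<\ell),\qquad
T_\ell=A_\top\cup\bigcup_{o\ne x}A(o,\ell-1).
\end{equation}
The sets $\{x\},T_1,\dots,T_\ell$ partition the gadget. Their sizes do not depend on $(\A,x)$, and $|T_j|\ge g_j$. The metric must be fixed before $\B$ is drawn, so we choose the layers first and the layout afterwards.

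\paragraph{The metric.}
Choose a uniformly random partition $\{x\},T_1,\dots,T_\ell$ with these sizes. Define the \emph{actual position} of a point by $a(x)=2\ell$ and $a(y)=j$ for $y\in T_j$. For distinct $u$ and $v$, set
\begin{equation}\label{eq:metric}
d(u,v)=w+|a(u)-a(v)|+\xi_{uv},
\end{equation}
where the $\xi_{uv}$ are independent and uniform in $\{1,\dots,w\}$. This is a metric, because for distinct $u,v,z$,
\[
d(u,v)\le2w+|a(u)-a(v)|\le d(u,z)+d(z,v).
\]
Any $w$ consecutive layers have diameter at most $3w$. Hence $3\alpha+1$ centers, one of them at $x$, cover the gadget with radius $3w$. On the other hand, $x$ is at distance more than $\ell=3\alpha w$ from every other point.

\paragraph{Choosing the layout.}
We generate $\B$ as a union $\B_1\cup\B_2\cup\B_3$ of three independent random sets of pairs, all independent of the metric. The set $\B_1$ has rate $\delta/2$, and $\B_2$ has rate $2/(w+2)\le\delta/2$. The rate of $\B_3$ is chosen so that the union has rate exactly $\delta$. Given $\B$, the adversary can sample $(\B_1,\B_2)$ from their conditional distribution, so we may let it use these two sets.

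For a layout $\A$ with $x\in O$, call a pair \emph{forced} if it is of one of two kinds:
\begin{itemize}
\item a pair $\{x,y\}$ with $y\in Y_o$ for some $o\ne x$;
\item an accusing pair $\{o,y\}$ of a candidate $o\ne x$.
\end{itemize}
The layout is \emph{valid} if $x\in O$, equation \eqref{eq:layers} holds, and all forced pairs belong to $\B_1$. The adversary chooses a uniformly random valid layout. If there is none, it reports all distances in the gadget truthfully.

\begin{lemma}\label{lem:layout}
A valid layout exists with probability at least $0.99$. Conditioned on this event, $\A$ is a uniformly random layout, $x$ is uniform in $O$ given $\A$, and the pair $(\A,x)$ is independent of $(\xi,\B_2)$. The distribution of $(\xi,\B_2)$ is unchanged by the conditioning.
\end{lemma}

\begin{proof}
Fix $x$ and the layers. Recall that $K(\delta/2)^2\ge2$. The expected number of points $y\in T_1$ with $\{x,y\}\in\B_1$ is at least $KN\delta/2\ge2N$. Except with probability $e^{-N/4}$, there are at least $N$ of them. Take the first $N-1$ as the candidates other than $x$.

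For $2\le j\le\ell$, we have $|T_j|\ge KNg_{j-1}$. So we can fix disjoint subsets of $T_j$ of size $Kg_{j-1}$, one for each candidate $o\ne x$. A point $y$ in the subset for $o$ has both $\{x,y\}\in\B_1$ and $\{o,y\}\in\B_1$ with probability $(\delta/2)^2$. These events are independent over the subset. They are also independent of the choice of candidates, which examined only pairs between $x$ and $T_1$. Except with probability $e^{-g_{j-1}/4}$, at least $g_{j-1}$ points qualify, and we take $g_{j-1}$ of them as $A(o,j-1)$.

The unused points of $T_j$ form $A(x,j)$ if $j<\ell$, and $A_\top$ if $j=\ell$. The resulting layout is valid. Since $g_i\ge iN$ and $N\ge40$, the failure probability is at most
\[
e^{-N/4}+N\sum_{i\ge1}e^{-iN/4}\le(2N+1)e^{-N/4}<0.01 .
\]

The joint distribution of $x$, the layers and $\B_1$ is invariant under permutations of the $m$ points. So are the event that a valid layout exists and the rule of choosing one uniformly. These permutations act transitively on the pairs $(\A,x)$ with $x\in O$. Hence $(\A,x)$ is uniform, conditioned on existence. Neither the event nor the choice involves $\xi$ or $\B_2$, which proves the remaining claims.
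\end{proof}

\paragraph{The weak answers.}
Define the \emph{displayed position} of a point by $b(y)=j$ for $y\in A(o,j)$, and $b(y)=\ell$ for $y\in A_\top$. For distinct $u$ and $v$, let
\[
D(u,v)=\begin{cases}
2\ell-j&\text{if $\{u,v\}$ is an accusing pair $\{o,y\}$ with $y\in A(o,j)$,}\\
|b(u)-b(v)|&\text{otherwise.}
\end{cases}
\]
Let $J(u,v)$ be the set of $w+2$ consecutive integers starting at $w+D(u,v)$. This window depends on the layout, but not on $x$.

We claim that every pair that is not forced satisfies
\begin{equation}\label{eq:shift}
\Big|\,|a(u)-a(v)|-D(u,v)\,\Big|\le1 .
\end{equation}
There are three cases.
\begin{itemize}
\item The pair is $\{x,y\}$ with $y\in A(x,j)$. Then both quantities equal $2\ell-j$.
\item The pair is $\{x,y\}$ with $y\in A_\top$. Then both quantities equal $\ell$.
\item The pair does not contain $x$. It is not accusing, since it is not forced. By \eqref{eq:layers}, we have $a-b\in\{0,1\}$ at both endpoints, and \eqref{eq:shift} follows.
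\end{itemize}
By \eqref{eq:metric} and \eqref{eq:shift}, the $w$ possible values of $d(u,v)$ for such a pair all lie in $J(u,v)$. The adversary answers as follows, using fresh randomness for each pair.
\begin{itemize}
\item[(R1)] For a forced pair, it reports a uniformly random element of $J(u,v)$.
\item[(R2)] For any other pair, it reports $d(u,v)$ if the pair is not in $\B_2$. If the pair is in $\B_2$, it reports a uniformly random one of the two elements of $J(u,v)$ that are not possible values of $d(u,v)$.
\end{itemize}
Only pairs in $\B_1\cup\B_2\subseteq\B$ are changed, so this adversary is legal. Under (R2), each possible true value is reported with probability $\frac{w}{w+2}\cdot\frac1w=\frac1{w+2}$. Each of the other two values is reported with probability $\frac2{w+2}\cdot\frac12=\frac1{w+2}$. So under either rule, $\td(u,v)$ is uniform on $J(u,v)$. By Lemma~\ref{lem:layout}, given $(\A,x)$, the random variables $(d(u,v),\td(u,v))$ are independent over the pairs $\{u,v\}$.

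The next lemma shows that strong queries do not reveal much more.

\begin{lemma}\label{lem:hide}
Consider any algorithm with access to both oracles on the gadget, and to any side information independent of the gadget. For every integer $s\ge0$, the probability that $x$ is among the first $s$ points it queries in the gadget is at most $s/N+0.01$.
\end{lemma}

\begin{proof}
Condition on the existence of a valid layout and on $\A$. Then $x$ is uniform in $O$.

We define a \emph{null instance} $(d^\circ,\td^\circ)$ that depends on $\A$ but has no outlier. Put $a^\circ(y)=j+1$ for $y\in A(o,j)$, for every $o\in O$, and put $a^\circ(y)=\ell$ for $y\in A_\top$. Generate $d^\circ$ from $a^\circ$ as in \eqref{eq:metric}. Generate $\td^\circ$ by rule (R1) on all accusing pairs, and by rule (R2), with a fresh copy of $\B_2$, on all other pairs. Rule (R2) is applicable because $a^\circ-b\in\{0,1\}$ at every point.

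Fix a value of $x$, and compare the two instances on a single pair.
\begin{itemize}
\item Suppose both endpoints lie outside $Y_x$. Then $a=a^\circ$ at both endpoints, and the pair is forced exactly when it is accusing. So $(d,\td)$ and $(d^\circ,\td^\circ)$ have the same distribution on this pair.
\item Suppose the pair meets $Y_x$. Then $\td$ and $\td^\circ$ are both uniform on the same window.
\end{itemize}
Distinct pairs are independent in both instances. Hence the weak answers on all pairs, together with the true distances between points outside $Y_x$, have the same joint distribution in the two instances.

We may therefore couple the instances as follows. First draw the null instance, and independently draw $x$ uniformly from $O$. Set $\td=\td^\circ$, and set $d=d^\circ$ on pairs disjoint from $Y_x$. Then draw the remaining true distances from their conditional distribution.

Run the algorithm on both instances with the same coins and side information. The two executions agree until a point of $Y_x$ is queried. The null execution is independent of $x$, and its first $s$ queries in the gadget meet at most $s$ of the disjoint sets $Y_o$. So they meet $Y_x$ with probability at most $s/N$. If they do not, then the real execution makes the same first $s$ queries in the gadget, and none of them is $x$. Adding the probability that no valid layout exists completes the proof.
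\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $N=\lfloor(n/k)^{1/\ell}/K\rfloor$. If $N<40$, then
\[
(n/k)^{\delta/(14\alpha)}\le(n/k)^{1/\ell}<40K\le360/\delta^2,
\]
and the claimed bound is negative. So assume $N\ge40$. Then
\begin{equation}\label{eq:N}
N\ge\frac{40}{41}\cdot\frac{(n/k)^{1/\ell}}{K}\ge\frac{\delta^2}{10}\,(n/k)^{\delta/(14\alpha)} .
\end{equation}

Let $r=\lfloor k/(3\alpha+1)\rfloor$, so that $k/(8\alpha)\le r\le k/4$. Split the $n$ points into $r$ fixed sets of nearly equal size. Each set has at least $\lfloor4n/k\rfloor\ge2n/k\ge2g_\ell$ points. Build an independent gadget on each set, and let $x_i$ be the outlier of gadget $i$.

Points in different gadgets are at distance $2\ell+2w$, and the adversary reports these distances truthfully. No gadget has larger diameter, so the result is a metric. Its aspect ratio is at most $(2\ell+2w)/w=6\alpha+2$.

Using $3\alpha+1$ centers in each gadget shows that $\OPT\le3w$. Each $x_i$ is at distance more than $3\alpha w$ from every other point. Therefore every $\alpha$-approximate set of centers contains all of $x_1,\dots,x_r$.

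Modify the algorithm so that it queries its centers before it stops. With probability at least $1/2$, it now makes at most $Q+k$ queries and queries every $x_i$. Let $s=\lfloor2(Q+k)/r\rfloor$. Let $M$ be the number of indices $i$ such that $x_i$ is among the first $s$ points queried in gadget $i$. Whenever there are at most $Q+k$ queries, at least $r/2$ gadgets receive at most $s$ queries. Hence $\Pr[M\ge r/2]\ge1/2$, and $\mathbb E M\ge r/4$.

Now apply Lemma~\ref{lem:hide} to each gadget, with the other gadgets as side information. This gives $\mathbb E M\le r(s/N+0.01)$, and so $s\ge0.24N$. By \eqref{eq:N},
\[
Q+k\ \ge\ 0.12\,rN\ \ge\ 0.12\cdot\frac{k}{8\alpha}\cdot\frac{\delta^2}{10}\,(n/k)^{\delta/(14\alpha)}\ \ge\ \frac{\delta^2}{700\,\alpha}\cdot k\,(n/k)^{\delta/(14\alpha)} .\qedhere
\]
\end{proof}

Finally, we put the upper and lower bounds together.

\begin{corollary}\label{cor:tight}
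Fix $\delta\in(0,1/2)$, let $n$ be sufficiently large, and consider metrics of polynomially bounded aspect ratio.
\begin{enumerate}
\item Let $\alpha\ge90$ be an integer and let $3\alpha+1\le k<n$. Let $Q^*$ be the least number of strong queries that suffices to compute an $\alpha$-approximate solution with probability at least $1/2$. Then
\[
\frac{\delta^2}{700\,\alpha}\,k\,(n/k)^{\delta/(14\alpha)}-k\ \le\ Q^*\ \le\ O\big(k\,(n/k)^{72\delta/\alpha}\log^2n\log\log n\big).
\]
\item Let $\log n\le k\le\sqrt n$. Ratio $O(\log n/\log\log n)$ is attainable with $O(k\log^3n)$ strong queries. For every constant $c\ge1$, every algorithm that makes at most $k\log^cn$ strong queries has ratio $\Omega(\log n/\log\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, the lower bound is Theorem~\ref{thm:lb}. For the upper bound, let $L_0=\lfloor(\alpha-9)/(36\delta)\rfloor-1$. Then $9+36\delta(L_0+1)\le\alpha$ and
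\[
L_0\ge\frac{\alpha-45}{36\delta}\ge\frac{\alpha}{72\delta}.
\]
Apply Theorem~\ref{thm:alg} with $L=\min\{L_0,\lceil\log_2n\rceil\}$. For this choice, $(n/k)^{1/L}\le\max\{2,(n/k)^{72\delta/\alpha}\}$.

For the second part, Theorem~\ref{thm:alg} with $L=\lceil\log n/\log\log n\rceil$ gives the upper bound, since $(n/k)^{1/L}\le\log n$. For the lower bound, take
\[
\alpha=\Big\lfloor\frac{\delta\log n}{28(c+2)\log\log n}\Big\rfloor .
\]
For large $n$ we have $\alpha\ge1$ and $3\alpha+1\le\log n\le k$. Also $(n/k)^{\delta/(14\alpha)}\ge n^{\delta/(28\alpha)}\ge\log^{c+2}n$. By Theorem~\ref{thm:lb}, an $\alpha$-approximation needs $\Omega(k\log^{c+1}n)$ queries, which exceeds $k\log^cn$.
\end{proof}

\end{document}
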